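\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\PN}{\mathsf{PN}}
\newcommand{\Tel}{\mathsf{Tel}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\bu}{^{\bullet}}

\title{Characterising and Composing Inductive-Recursive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

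\begin{abstract}
Inductive-recursive types, such as universes, are specified by the codes of Dybjer and Setzer, each of which denotes a functor on families. When the decoding function takes values in a small type, these functors are known to be the indexed containers. For large types it has been open which functors have codes, and even whether they are closed under composition. We settle both problems. In the set-theoretic semantics, a functor has a code exactly when it preserves wide pullbacks and satisfies a boundedness condition. In the standard model, every code is equivalent to one with only four rounds of recursive arguments, and composites always have codes. Nevertheless, composition cannot be defined in type theory: we give two closed codes whose composite has no code in the families model. Closure under composition is therefore independent of extensional Martin-L\"of type theory with induction-recursion. If the decoding function may take values in arbitrarily large sets, then ZFC does not decide the matter either: closure holds in the constructible universe, and fails if there is an almost huge cardinal.
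\end{abstract}

\section{Introduction}\label{sec:intro}

Generic constructions on data types can be described in two ways. We can transform the \emph{functor} whose initial algebra is the data type, or we can transform a \emph{code} that describes this functor. Functors are easier to reason about, but it is codes that a type theory accepts as definitions. It is therefore important to know which functors have codes.

The question is most delicate for \emph{induction-recursion}~\cite{dybjer00}, in which a type $U$ is defined together with a function $T : U \to D$. The basic example is a universe, which can be declared in Agda as follows:
\begin{verbatim}
mutual
  data U : Set where
    nat : U
    pi  : (a : U) -> (T a -> U) -> U

  T : U -> Set
  T nat      = Nat
  T (pi a b) = (x : T a) -> T (b x)
\end{verbatim}
Dybjer and Setzer~\cite{ds99,ds03} gave codes for such definitions. Each code denotes a functor on the category $\Fam(D)$ of pairs $(U,T)$, and the data type is the initial algebra of that functor. The definition is called \emph{small} if $D$ is a small type, and \emph{large} otherwise. The universe above is large, since $D = \Set$.

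The small case is well understood: Hancock et al.~\cite{small13} proved that its functors are exactly the indexed containers. Atkey, Johann and Ghani~\cite{ajg12} point to this result as a way of recasting their functorial theory of refinement in terms of codes, and they leave the large case for future work. There, even the simplest operation on functors causes trouble. Ghani, McBride, Nordvall Forsberg and Spahn~\cite{gmns17} asked whether the composite of two functors with codes has a code. They reduced this to the definability of powers, which they judged unlikely, and designed two other systems of codes to get around the problem. We address the following question:

\begin{quote}
\em Which functors on families are denoted by inductive-recursive codes? In particular, are these functors closed under composition?
\end{quote}

\subsection{A Naive Solution}

A code can be read as a program that asks for recursive arguments in rounds. The constructor \texttt{pi} takes two rounds: it asks for \texttt{a}, inspects \texttt{T a}, and only then knows how many further arguments it needs. Similarly, a \emph{telescope} (or context) of length $n$,
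\[
u_0 : U, \qquad u_1 : T u_0 \to U, \qquad u_2 : (\Sigma x : T u_0.\ T(u_1 x)) \to U, \qquad \ldots,
\]
takes $n$ rounds. Codes are well-founded trees, so every run of a code is finite.

To compose two codes, we might run one copy of the inner code for each argument requested by the outer one. But suppose that the outer code asks for a sequence of arguments, and that the $n$th of them is a telescope of length $n$. The copies then need infinitely many rounds between them. If $D$ is small, we can repair this by guessing all values of $T$ in advance and checking them in a single round. If $D$ is large, there are too many values to guess from.

\subsection{A Better Solution, and Its Limits}

A code does not need to ask for arguments in their order of dependency. It can first ask for a few arguments whose values under $T$ reveal a bound on the size of everything else. Once it has such a bound it can guess the rest, and it can then check that the arguments it asked for first were the designated ones. We determine exactly when this strategy is available, with the following results.

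\begin{enumerate}
\item In the set-theoretic semantics, a functor has a code if and only if it preserves wide pullbacks and is \emph{bounded} (Theorem~\ref{thm:char}). This is the large counterpart of the theorem of Hancock et al.
\item In the standard model, four rounds suffice for every code, and the functors with codes are closed under composition (Theorem~\ref{thm:four} and Corollary~\ref{cor:comp}). For $D = \Set$ the optimal number of rounds is three (Theorem~\ref{thm:three}). The two systems of~\cite{gmns17} define the same functors as the original one.
\item The conclusions about composition hold for \emph{all} sets $D$ if $0^\sharp$ does not exist, but fail for some $D$ if the universe is almost huge (Theorem~\ref{thm:huge}).
\item Type theory does not prove closure under composition, even for two particular closed codes with $D=\Set$, and even if naturality is not required (Theorem~\ref{thm:no}).
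\end{enumerate}

The doubt expressed in~\cite{gmns17} is thus justified, in that no composition operation can be defined. But the standard model contains no counterexample. We find one in a model whose types are \emph{refinements} of the types of the standard model.

\subsection{The Structure of this Paper}

Section~\ref{sec:codes} recalls codes and their semantics. Section~\ref{sec:framework} introduces containers and gauges, in terms of which Section~\ref{sec:char} characterises the functors that have codes. Section~\ref{sec:standard} derives the normal forms and closure under composition in the standard model, and Section~\ref{sec:huge} shows how large cardinals destroy this closure. Section~\ref{sec:tt} proves that composition is not definable in type theory. Section~\ref{sec:discussion} discusses consequences and related work.

\section{Inductive-Recursive Types and their Codes}\label{sec:codes}

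\subsection{Codes and Functors}

Let $D$ be a type. An object of $\Fam(D)$ is a \emph{family} $(U,T)$, consisting of a \emph{carrier} $U : \Set$ and a function $T : U \to D$. We call $Tu$ the \emph{label} of $u$. Morphisms are label-preserving functions. The type $\DS(D,E)$ of codes is inductively generated by
\[
\begin{array}{ll}
\iota\,e & \text{for } e : E,\\
\sigma\,A\,f & \text{for } A : \Set \text{ and } f : A \to \DS(D,E),\\
\delta\,A\,f & \text{for } A : \Set \text{ and } f : (A \to D) \to \DS(D,E).
\end{array}
\]
A code $c$ denotes a functor $\sem{c} : \Fam(D) \to \Fam(E)$, given on $Z = (U,T)$ by
\[
\sem{\iota\,e}Z = (1, \lambda x.\,e), \qquad
\sem{\sigma\,A\,f}Z = \sum_{a : A} \sem{f a}Z, \qquad
\sem{\delta\,A\,f}Z = \sum_{g : A \to U} \sem{f(T \circ g)}Z .
\]
We write $\sem{c}_0 Z$ for the carrier of $\sem{c}Z$. A functor is \emph{definable} if it is naturally isomorphic to some $\sem{c}$.

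\subsection{Type Theory and its Standard Model}

Let $\TT$ be extensional Martin-L\"of type theory with $\Pi$-, $\Sigma$-, sum, finite, natural number, W- and identity types, a universe $\Set$ closed under these, and the types $\DS(D,E)$ with their induction principle. In addition, for each $c : \DS(D,D)$, the theory has a family $\mu c$ with a constructor $\inn : \sem{c}(\mu c) \to \mu c$ in $\Fam(D)$ and structural induction into arbitrary types. Anything unprovable in $\TT$ is also unprovable in its intensional version, with or without function extensionality.

Our metatheory is ZFC. Throughout, $\kappa$ is a strongly inaccessible cardinal and $\Set$ is interpreted as $V_\kappa$. A set is \emph{small} if its cardinality is below $\kappa$, and we silently replace small sets by copies in $V_\kappa$. Sums and products of small families of small sets are small. In Sections~\ref{sec:framework}--\ref{sec:huge}, $D$ and $E$ are arbitrary sets.

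Recall that $\kappa$ is \emph{Mahlo} if every closed unbounded (club) subset of $\kappa$ contains a regular cardinal. Suppose that $\kappa$ is Mahlo and that $I$ is the least inaccessible above $\kappa$. Interpreting types as elements of $V_I$ gives the \emph{standard model} of $\TT$, which is due in essence to Dybjer and Setzer~\cite{ds99}. In it, $\mu c$ is a set of well-founded trees; we recall in Lemma~\ref{lem:initial} why this set is small.

\section{A Framework for Definability}\label{sec:framework}

\subsection{Containers}

\begin{defi}
A \emph{container} from $D$ to $E$ consists of a set $S$ of \emph{shapes} and, for each $s \in S$, a family $(P_s,p_s)$ in $\Fam(D)$ of \emph{positions} and an \emph{output} $e_s \in E$. We write $L_s = p_s[P_s]$ for the set of labels of $s$, and require that
\[
S_Y = \{ s \in S \mid L_s \subseteq Y \}
\]
be small for every small $Y \subseteq D$. The \emph{extension} of the container is the functor sending $Z$ to the set of pairs $(s,\ g : (P_s,p_s) \to Z)$, with $(s,g)$ labelled by $e_s$.
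\end{defi}

The set $S$ itself need not be small. The condition on $S_Y$ says precisely that the extension sends small families to small families. The next lemma adapts a standard fact about familially representable functors~\cite{cj95}. A \emph{wide pullback} is the limit of a small family of morphisms with a common codomain; in $\Fam(D)$ it is computed on carriers.

\begin{lem}\label{lem:cont}
A functor $F : \Fam(D) \to \Fam(E)$ is isomorphic to the extension of a container if and only if it preserves wide pullbacks. The container is then unique up to isomorphism.
\end{lem}

\begin{proof}
Extensions are sums of representable functors, and so preserve wide pullbacks. Conversely, let $F$ preserve them, and let $\mathcal E$ be the category of pairs $z = (Z,x)$ with $x$ an element of $FZ$. Consider the functor on $\Fam(D)/Z$ sending $Z' \to Z$ to the set of elements of $FZ'$ that map to $x$. It preserves all small limits, and its domain is equivalent to a small power of the category of small sets. By the special adjoint functor theorem~\cite[V.8]{maclane} it is representable. Hence $\mathcal E/z$ has an initial object $g_z \to z$.

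Since $\mathcal E$ has pullbacks, composition with a morphism $z \to z'$ is a left adjoint $\mathcal E/z \to \mathcal E/z'$, and so preserves initial objects. It follows that $g_z$ depends, up to isomorphism, only on the connected component of $z$. As the identity is initial in $\mathcal E/g_z$, it also follows that every morphism $g_z \to z'$ is initial in $\mathcal E/z'$. Now let $z' = ((U',T'),x')$. Any two morphisms $g_z \to z'$ agree after composition with the map from $(U',T')$ to the family $T'[U'] \subseteq D$. They are thus parallel morphisms out of an initial object of a slice, and so are equal. Therefore $g_z$ is initial in its component.

Take the components as shapes, and their initial objects as positions and outputs. This exhibits $F$ as an extension, and $S_Y$ is small because it is in bijection with $F$ applied to the family $Y \subseteq D$. For uniqueness, note that for any extension the components of $\mathcal E$ correspond to the shapes, with $(s,\mathit{id})$ initial in the component of $s$.
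\end{proof}

From now on we identify containers with their extensions.

\subsection{Runs}

A \emph{run} of $\iota\,e$ is empty, and has output $e$. A run of $\sigma\,A\,f$ is a \emph{guess} $a \in A$ followed by a run of $fa$. A run of $\delta\,A\,f$ is an \emph{answer} $t : A \to D$ to a \emph{query} of \emph{arity} $A$, followed by a run of $ft$. Queries are the rounds of Section~\ref{sec:intro}. A \emph{partial run} follows the same rules, but may stop at any subcode. All runs are finite.

\begin{lem}\label{lem:runs}
For each code $c$ and small $Y \subseteq D$, the partial runs of $c$ whose answers take values in $Y$ form a small set. The functor $\sem{c}$ is the container whose shapes are the runs of $c$, where the positions of a run are the disjoint union of the arities of its queries, labelled by the answers.
\end{lem}

\begin{proof}
Both claims follow by induction on $c$. For $\delta\,A\,f$, the first uses that $Y^A$ is small, and the second uses
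$\sem{\delta\,A\,f}Z \cong \sum_{t : A \to D} \Fam(D)((A,t),Z) \times \sem{ft}Z$.
\end{proof}

\subsection{Gauges}

Not every container comes from a code.

\begin{exa}\label{ex:ordinals}
Let $D = E = V_\kappa$. Take the ordinals $\beta < \kappa$ as shapes, give $\beta$ one position labelled $\alpha$ for each $\alpha < \beta$, and let its output be $\beta$. By induction, every algebra for this container has elements with every label $\beta < \kappa$. So there is no algebra in $\Fam(V_\kappa)$ at all.
\end{exa}

The problem is that the size of a shape cannot be predicted from fewer of its labels. We make this precise as follows.

\begin{defi}
A \emph{gauge} on $D$ is a monotone map $h$ from small subsets of $D$ to infinite cardinals below $\kappa$. For an infinite cardinal $\mu < \kappa$, a set $X \subseteq D$ is \emph{$\mu$-closed} if $h(Y) < \mu$ for all $Y \subseteq X$ with $|Y| < \mu$. The gauge \emph{bounds $F$ at $\mu$} if, whenever $T[U]$ is $\mu$-closed, every element of $F(U,T)$ comes from a subfamily of $(U,T)$ with fewer than $\mu$ members.

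The functor $F$ is \emph{bounded} if some gauge bounds it at every infinite $\mu < \kappa$. It is \emph{regularly bounded} if some gauge bounds it at every regular $\mu < \kappa$.
\end{defi}

Subsets of $\mu$-closed sets are $\mu$-closed. An element $(s,g)$ of a container comes from the image of $g$, and $(s,\mathit{id})$ comes from no proper subfamily of $P_s$. So $h$ bounds a container at $\mu$ if and only if, for all shapes $s$,
\begin{equation}\label{eq:bound}
L_s \text{ is $\mu$-closed} \quad\Longrightarrow\quad |P_s| < \mu .
\end{equation}

\section{From Containers to Codes}\label{sec:char}

The link between gauges and codes is an order in which to ask for the positions of a shape.

\begin{defi}
An \emph{$h$-schedule} for a set $Q \subseteq P_s$ is a finite partition $Q = Q_1 \sqcup \cdots \sqcup Q_n$, with empty parts allowed, such that for all $i$
\[
|Q_i| \le h(p_s[Q_1 \cup \cdots \cup Q_{i-1}]).
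\]
A schedule for the shape $s$ is a schedule for $P_s$.
\end{defi}

If $Q$ has a schedule and $Y \subseteq L_s$ satisfies $|Y| \le h(p_s[Q])$, then we can add a further part containing one position for each label in $Y \setminus p_s[Q]$. We call this \emph{fetching} $Y$.

\begin{lem}\label{lem:sched}
A container is definable if and only if there is a gauge $h$ for which every shape has an $h$-schedule. It is definable by a code with at most $n$ queries in each run if and only if the schedules can be taken to have $n$ parts. In that case there is a code all of whose runs consist of a guess and a query, repeated $n$ times, and then a final guess.
\end{lem}

\begin{proof}
Given a code, let $h(Y)$ be the least infinite cardinal bounding the arities of all queries that are posed after a partial run with answers in $Y$. This is below $\kappa$ by Lemma~\ref{lem:runs}. The arities of the queries of a run form an $h$-schedule for it.

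Conversely, choose for each shape $s$ a schedule $Q_1,\ldots,Q_n$ and bijections between the $Q_i$ and cardinals $\alpha_i$. Let $t_i : \alpha_i \to D$ be the induced labellings, and call $(n,\alpha_1,t_1,\ldots,\alpha_n,t_n)$ the \emph{transcript} of $s$. Consider the code that proceeds as follows, where $Y_i$ denotes the set of values of its first $i$ answers.
\begin{enumerate}[(a)]
\item Guess $n \in \N$.
\item For $i = 1,\ldots,n$, guess a cardinal $\alpha_i \le h(Y_{i-1})$, and pose a query of arity $\alpha_i$. Call the answer $t_i$.
\item Guess a shape $s$ whose transcript is $(n,\alpha_1,t_1,\ldots,\alpha_n,t_n)$, and stop with $\iota\,e_s$.
\end{enumerate}
The guess in (c) ranges over a possibly empty subset of $S_{Y_n}$, which is small. The code is well-founded because $n$ is guessed first. A complete run is determined by its last guess $s$, and every shape $s$ arises from a run because its transcript obeys the bounds in (b). The positions of this run are isomorphic to $(P_s,p_s)$. By Lemma~\ref{lem:runs}, the code defines the given container. If $n$ is the same for all shapes, we omit step (a).
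\end{proof}

\begin{lem}\label{lem:bounded}
A gauge $h$ bounds a container at every infinite $\mu < \kappa$ if and only if every shape has an $h$-schedule.
\end{lem}

\begin{proof}
If $s$ has a schedule and $L_s$ is $\mu$-closed, then $|Q_i| < \mu$ by induction on $i$, and so $|P_s| < \mu$.

Conversely, suppose that $s$ has no schedule. If $Q \subseteq P_s$ has one, then $h(p_s[Q]) < |P_s|$, since otherwise we could add $P_s \setminus Q$ as a last part. So the infinite cardinal
\[
\mu = \sup \{\, h(p_s[Q])^+ \mid Q \subseteq P_s \text{ has a schedule} \,\}
\]
is at most $|P_s|$. Let $Y \subseteq L_s$ with $|Y| < \mu$. Then $|Y| \le h(p_s[Q])$ for some $Q$ with a schedule. Fetching $Y$ gives a set $Q'$ with a schedule such that $Y \subseteq p_s[Q']$. Hence $h(Y) \le h(p_s[Q']) < \mu$. Thus $L_s$ is $\mu$-closed, and \eqref{eq:bound} fails.
\end{proof}

Lemmas~\ref{lem:cont}, \ref{lem:runs}, \ref{lem:sched} and~\ref{lem:bounded} now give a characterisation that makes no mention of syntax.

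\begin{thm}\label{thm:char}
A functor $\Fam(D) \to \Fam(E)$ is definable if and only if it preserves wide pullbacks and is bounded.
\end{thm}

If $D$ is small, then every container is bounded by a constant gauge, and we recover the set-theoretic form of the result of~\cite{small13}.

\begin{exa}[Refinement]\label{ex:refine}
Let $F$ be a definable container from $D$ to $D$, and let $q : D' \to D$ be any function. A \emph{partial algebra} $\alpha$ assigns an element $\alpha(s,t) \in q^{-1}(e_s)$ to some of the pairs $(s,t)$ in which $t : P_s \to D'$ and $q \circ t = p_s$. Structural recursion turns $\alpha$ into a partial function from the trees of $F$ to $D'$.

Let $F^\alpha$ have as shapes the pairs $(s,t)$ on which $\alpha$ is defined, with positions $(P_s,t)$ and outputs $\alpha(s,t)$. By induction, a tree of $F$ underlies at most one tree of $F^\alpha$, and it underlies one exactly when the partial function is defined on it. An $h$-schedule for $s$ is a schedule for $(s,t)$ with respect to the gauge $Y \mapsto h(q[Y])$. So $F^\alpha$ is definable. For $D = 1$ and small $D'$ this is the partial refinement of~\cite{ajg12}. For $D' = D \times A$ it refines a possibly large inductive-recursive type by an index in $A$ whose computation may consult the decoding function.
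\end{exa}

\section{Composition in the Standard Model}\label{sec:standard}

We first show that the regularly bounded containers have good closure properties. We then show that, in the standard model, all of them are definable.

\subsection{Regularly Bounded Containers}

\begin{lem}\label{lem:compose}
If $F : \Fam(C) \to \Fam(D)$ and $G : \Fam(D) \to \Fam(E)$ are regularly bounded containers, then so is $G \circ F$.
\end{lem}

\begin{proof}
Write $(S,P,p,e)$ and $h$ for the data and gauge of $F$, and use primes for those of $G$. A shape of $G \circ F$ is a pair $(r,\phi)$, where $r \in S'$ and $\phi : P'_r \to S$ satisfies $e_{\phi(q)} = p'_r(q)$ for all $q$. Its positions are $\sum_{q \in P'_r} P_{\phi(q)}$. Define
\[
k(Y) = h(Y) + h'(\{ e_s \mid s \in S_Y \}).
\]
Let $\mu$ be regular, and suppose that $\bigcup_q L_{\phi(q)}$ is $\mu$-closed for $k$. Each $L_{\phi(q)}$ is then $\mu$-closed for $h$, so $|P_{\phi(q)}| < \mu$.

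Let $Y' \subseteq L'_r$ with $|Y'| < \mu$. Choose one position $q$ for each label in $Y'$, and let $Y$ be the union of the corresponding sets $L_{\phi(q)}$. By regularity, $|Y| < \mu$. Also $Y' \subseteq \{e_s \mid s \in S_Y\}$, so $h'(Y') \le k(Y) < \mu$. Thus $L'_r$ is $\mu$-closed for $h'$, and $|P'_r| < \mu$. By regularity again, $(r,\phi)$ has fewer than $\mu$ positions.
\end{proof}

Ghani et al.~\cite{gmns17} introduced systems $\UF \hookrightarrow \DS \hookrightarrow \PN$. In a \emph{uniform} code ($\UF$), the sequence of guesses and queries is fixed in advance, although the sets involved may depend on the run so far. The \emph{polynomial} codes ($\PN$) denote the containers generated by the following four rules, equipped with arbitrary outputs:
\begin{itemize}
\item \emph{identity}: the shapes are the $d \in D$, each with one position labelled $d$;
\item \emph{constants}: a small set of shapes, with no positions;
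\item \emph{dependent sums}: given a container, and a container $K_s$ for each of its shapes $s$, the shapes are the pairs $(s,s')$ with $s'$ a shape of $K_s$, and the positions are $P_s + P_{s'}$;
\item \emph{products}: given containers $K_a$ for $a$ in a small set $A$, the shapes are the tuples $(s_a)_{a \in A}$ of their shapes, and the positions are $\sum_a P_{s_a}$.
\end{itemize}

\begin{lem}\label{lem:pn}
Every container denoted by a polynomial code is regularly bounded.
\end{lem}

\begin{proof}
The first two rules are immediate. For products, use the gauge $\aleph_0 + |A| + \sup_a h_a(Y)$ and the regularity of $\mu$. For dependent sums, use $k(Y) = h(Y) + \sup\{h_s(Y) \mid s \in S_Y\}$. If $L_s \cup L_{s'}$ is $\mu$-closed for $k$, then $|P_s| < \mu$. So for $Y \subseteq L_{s'}$ with $|Y| < \mu$ we have $h_s(Y) \le k(Y \cup L_s) < \mu$. Hence $|P_{s'}| < \mu$ as well.
\end{proof}

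Regular boundedness is also all that is needed for Dybjer and Setzer's construction of initial algebras.

\begin{lem}\label{lem:initial}
If $\kappa$ is Mahlo, then every regularly bounded container $F$ from $D$ to $D$ has an initial algebra in $\Fam(D)$.
\end{lem}

\begin{proof}
Among families of arbitrary size, the initial algebra is the family $W$ of well-founded trees, so it suffices to show that $W$ is small. Let $W_\alpha$ consist of the trees of height below $\alpha$, and let $X_\alpha$ be its set of labels. Since $W_{\alpha+1} \cong F W_\alpha$, each $W_\alpha$ with $\alpha < \kappa$ is small. Choose a regular $\mu < \kappa$ such that $h(X_\alpha) < \mu$ for all $\alpha < \mu$. Then $X_\mu$ is $\mu$-closed. So a tree whose immediate subtrees lie in $W_\mu$ has fewer than $\mu$ of them, and itself lies in $W_\mu$. Hence $W = W_\mu$.
\end{proof}

\subsection{Families of Sets}

For $D = \Set$, the characterisation takes a particularly simple form.

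\begin{thm}\label{thm:three}
Let $F : \Fam(V_\kappa) \to \Fam(E)$ preserve wide pullbacks. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $F$ is definable.
\item There is a club $C \subseteq \kappa$ such that, for every inaccessible $\mu \in C$ and every family $Z$ with labels in $V_\mu$, every element of $FZ$ comes from a subfamily with fewer than $\mu$ members.
\item $F$ is defined by a code with three queries in each run.
\end{enumerate}
The number three cannot be lowered.
\end{thm}

\begin{proof}
Clearly (iii) implies (i). If $h$ bounds $F$, let $C$ be the club of all $\mu$ such that $h(V_\alpha) < \mu$ for all $\alpha < \mu$. For inaccessible $\mu \in C$, the set $V_\mu$ is $\mu$-closed. So (i) implies (ii), by Theorem~\ref{thm:char}.

Assume (ii). We may shrink $C$ so that it consists of uncountable strong limit cardinals. For small $Y$, let $\gamma(Y)$ be the least $\gamma \in C$ with $Y \subseteq V_\gamma$, and put
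\[
h(Y) = \gamma(Y) + \sup \{\, |P_s| \mid L_s \subseteq V_{\gamma(Y)} \,\}.
\]
Fix a shape $s$ with at least one position, and let $\mu = \gamma(L_s)$. Since $C$ is closed, $\mu = \sup_{d \in L_s} \gamma(\{d\})$. It suffices to fetch, in two steps, a set $Y$ with $\gamma(Y) = \mu$. For then $|P_s| \le h(Y)$, and the remaining positions form the third part of a schedule.

If the supremum is attained, we fetch a single label. Otherwise $|P_s| \ge \cf\mu$, so $\mu$ is not inaccessible by (ii), and hence is singular. We first fetch one label $d$ with $\gamma(\{d\}) \ge \cf\mu$. We can then fetch $\cf\mu$ labels whose values under $\gamma$ are cofinal in $\mu$. Lemma~\ref{lem:sched} now gives (iii).

For the last claim, restrict Example~\ref{ex:ordinals} to the shapes $\beta$ that are singular cardinals. The result satisfies (ii). Given a gauge $h$, choose a singular cardinal $\beta$ of cofinality $h(\emptyset)^+$ such that $h(\alpha) < \beta$ for all $\alpha < \beta$. In any schedule for $\beta$, the part $Q_1$ is bounded in $\beta$, and so $|Q_2| < \beta$. Two parts therefore do not exhaust $\beta$.
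\end{proof}

\subsection{Larger Sets of Labels}

The preceding proof used that the size of a set of labels is controlled by their ranks. For larger $D$, such as $\Set \to \Set$, we need a substitute for rank.

\begin{defi}
A set $D$ is \emph{tame} if there are a map $\rho$ from small subsets of $D$ to infinite ordinals below $\kappa$, and a monotone map $\nu$ on the infinite cardinals below $\kappa$ with $\nu(\tau) \ge \tau$, such that for all small $Y \subseteq D$
\[
\rho(Y) = \sup\{\rho(Y_0) \mid Y_0 \subseteq Y \text{ finite}\}
\qquad\text{and}\qquad
|Y| \le \nu(|\rho(Y)|).
\]
\end{defi}

Below, $\mathrm L$ is G\"odel's constructible universe, in which $0^\sharp$ does not exist. We use the following theorem of Kunen~\cite[Theorem 21.1]{kanamori}: if there is an elementary embedding $\mathrm L_\beta \to \mathrm L_\theta$ whose critical point is below $|\beta|$, then $0^\sharp$ exists.

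\begin{lem}\label{lem:tame}
A set $D$ is tame in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $\kappa$ is Mahlo, and there is no inaccessible cardinal in the interval $(\kappa,|D|]$;
\item $0^\sharp$ does not exist.
\end{enumerate}
In particular, every type of the standard model is tame.
\end{lem}

\begin{proof}
Subsets of tame sets are tame, so we may assume that $D$ is a cardinal $\lambda \ge \kappa$. Let $\theta = (2^\lambda)^+$. In case (i), let $\mathcal A$ be the structure $(H_\theta,\in)$ of sets hereditarily of size below $\theta$, with a well-ordering added. In case (ii), let $\mathcal A = (\mathrm L_\theta,\in)$. For small $Y \subseteq \lambda$, let $M(Y)$ be the Skolem hull of $Y \cup \{\kappa,\lambda\}$ in $\mathcal A$, and put
\[
\rho(Y) = \sup(M(Y) \cap \kappa).
\]
The hull is small and is the union of the hulls of the finite subsets of $Y$. So $\rho$ has the first required property.

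Let $N$ be the transitive collapse of $M(Y)$, and let $j : N \to \mathcal A$ be the resulting elementary embedding, with $j(\bar\kappa) = \kappa$ and $j(\bar\lambda) = \lambda$. Then $\bar\kappa \le \rho(Y) < \kappa$ and $|Y| \le \bar\lambda$.

In case (i), let $\nu(\tau)$ be the least inaccessible above $\tau$, which is below $\kappa$ because $\kappa$ is Mahlo. If $|Y| > \nu(|\rho(Y)|)$, then $(\bar\kappa,\bar\lambda]$ contains an inaccessible. Inaccessibility is a $\Pi_1$ property, so this cardinal is inaccessible in $N$. By elementarity, $(\kappa,\lambda]$ contains a cardinal that is inaccessible in $H_\theta$, and hence inaccessible. This is a contradiction.

In case (ii), let $\nu(\tau) = \tau$. By condensation, $N = \mathrm L_\beta$ for some $\beta$, and the critical point of $j$ is at most $\bar\kappa$. If $|Y| > |\rho(Y)|$, then this critical point is below $|\beta|$. So $0^\sharp$ exists, again a contradiction.
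\end{proof}

\begin{thm}\label{thm:four}
If $D$ is tame, then every regularly bounded container from $D$ to $E$ is defined by a code with four queries in each run.
\end{thm}

\begin{proof}
Let $h$ bound the container at all regular cardinals, and put
\[
k(Y) = \nu\bigl(h(Y) + |\rho(Y)|\bigr) + \sup\{\, |P_s| \mid s \in S_Y \,\}.
\]
Fix a shape $s$, and let $\tau = |\rho(L_s)|$. We claim that there are subsets $Y_1$ and $Y_2$ of $L_s$ such that
\[
Y_1 \text{ is finite}, \qquad |Y_2| \le k(Y_1), \qquad h(Y_2) + |\rho(Y_2)| \ge \tau .
\]
Given these, we have $|L_s| \le \nu(\tau) \le k(Y_2)$ and $|P_s| \le k(L_s)$. So we obtain a $k$-schedule by fetching $Y_1$, then $Y_2$, then $L_s$, and finally taking all remaining positions. Lemma~\ref{lem:sched} then completes the proof.

If some finite $Y_1 \subseteq L_s$ has $|\rho(Y_1)| = \tau$, take $Y_2 = Y_1$. Otherwise $\tau$ is uncountable, and it is the supremum of the ordinals $\rho(Y_0) < \tau$ for finite $Y_0 \subseteq L_s$. Every $Y_2$ with $|Y_2| < \tau$ then satisfies $|Y_2| \le |\rho(Y_1)| \le k(Y_1)$ for some finite $Y_1 \subseteq L_s$. So it suffices to find $Y_2 \subseteq L_s$ with $|Y_2| < \tau$ that satisfies the third condition.

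If $\tau$ is singular, a suitable union of $\cf\tau$ finite sets has $\rho(Y_2) = \tau$. If $\tau$ is regular, then $|P_s| \ge |L_s| \ge \tau$. By \eqref{eq:bound}, $L_s$ is not $\tau$-closed for $h$, and this gives $Y_2$ with $h(Y_2) \ge \tau$.
\end{proof}

\begin{cor}\label{cor:comp}
Let $C$ be tame. If $F : \Fam(C) \to \Fam(D)$ and $G : \Fam(D) \to \Fam(E)$ are definable, then so is $G \circ F$. Moreover, $\UF$, $\DS$ and $\PN$ define the same functors on $\Fam(C)$. In particular, both statements hold for all types of the standard model, and for all sets if $0^\sharp$ does not exist.
\end{cor}

\begin{proof}
Definable functors are regularly bounded containers by Theorem~\ref{thm:char}, so the first claim follows from Lemma~\ref{lem:compose} and Theorem~\ref{thm:four}. The second follows from Lemma~\ref{lem:pn} and Theorem~\ref{thm:four}, since the codes of fixed length constructed in Lemma~\ref{lem:sched} are uniform. The last is Lemma~\ref{lem:tame}.
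\end{proof}

\section{Composition and Large Cardinals}\label{sec:huge}

The hypothesis of tameness cannot simply be dropped. Recall that $\kappa$ is \emph{almost huge with target $\lambda$} if there is an elementary embedding $j : V \to N$ into a transitive class, with critical point $\kappa$, such that $j(\kappa) = \lambda$ and $N$ is closed under sequences of length below $\lambda$. Then $\kappa$ is Mahlo, $\lambda$ is inaccessible, $V_\lambda \subseteq N$, and $V$ and $N$ agree about cardinalities below $\lambda$~\cite{kanamori}. We take $D = V_\lambda$, which can be thought of as a second universe $\Set_1$.

For small $Y \subseteq D$, let $m(Y)$ be the supremum of those ordinals below $\kappa$ that either belong to $Y$ or have the form $f(x)$, where $f \in Y$ is a function and $x \subseteq Y$. There are fewer than $\kappa$ of these, so
\[
b(Y) = |V_{m(Y)+\omega}|
\]
is a gauge. Call a small set $Y \subseteq D$ \emph{reachable} if it has a $b$-schedule when each element is labelled by itself. Let $F$ be the container whose shapes are the reachable sets $Y$, with positions $Y$ and output $\emptyset$. It is definable by Lemma~\ref{lem:sched}. Let $G = \sem{\delta\,\N\,(\lambda t.\,\iota\,\emptyset)}$.

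\begin{thm}\label{thm:huge}
If $\kappa$ is almost huge with target $\lambda$, then $F$ and $G$ are definable endofunctors on $\Fam(V_\lambda)$, but $G \circ F$ is not definable.
\end{thm}

\begin{proof}
The shapes of $G \circ F$ are the sequences $(Y_n)_{n \in \N}$ of reachable sets. The positions of such a shape are the disjoint union of the $Y_n$, and its labels are their union. Suppose that a gauge $h$ bounds $G \circ F$. By elementarity and \eqref{eq:bound}, it suffices to find in $N$ a sequence of $j(b)$-reachable sets whose union $X$ is infinite and $|X|$-closed for $j(h)$. Define
\[
\nu_0 = \kappa, \qquad Y_n = \{\kappa\} \cup j[V_{\nu_n+\omega}], \qquad \nu_{n+1} = j(m)(Y_n).
\]
By induction, $\kappa \le \nu_n < \lambda$, and $Y_n$ is a subset of $j(D)$ of size $|V_{\nu_n+\omega}| < \lambda$. So each $Y_n$, and the sequence of all of them, belongs to $N$.

Let $f$ be any function from the small subsets of $\nu_n$ to $\kappa$. Then $f \in V_{\nu_n+\omega}$, so $j(f) \in Y_n$. Also $j[\nu_n] \subseteq Y_n$, and $j[\nu_n]$ is in the domain of $j(f)$. By the definition of $m$,
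\begin{equation}\label{eq:dominate}
j(f)(j[\nu_n]) \le \nu_{n+1}.
\end{equation}
Taking $f(x) = |V_{\mathrm{otp}(x)+\omega}|^+$, where $\mathrm{otp}$ denotes order type, gives $\nu_n \le |Y_n| < \nu_{n+1}$. So the $Y_n$ increase, and their union $X$ has cardinality $\mu = \sup_n \nu_n < \lambda$. Each $Y_n$ is reachable in $N$ along the chain $\{\kappa\} \subseteq Y_0 \subseteq \cdots \subseteq Y_n$, because $|Y_0| \le j(b)(\{\kappa\})$ and $|Y_{i+1}| = j(b)(Y_i)$.

It remains to show that $X$ is $\mu$-closed. Let $Y \subseteq X$ with $|Y| \le \nu_n$. Choose $e : \nu_n \to V_\lambda$ such that $Y \subseteq Y' = \{\kappa\} \cup \{ j(e(\xi)) \mid \xi < \nu_n \}$. For small $x \subseteq \nu_n$, put
\[
f(x) = h\bigl(\{\min(\kappa \setminus x)\} \cup e[x]\bigr).
\]
Since $j[\nu_n] \cap \lambda = \kappa$ and $j(e)(j(\xi)) = j(e(\xi))$, we have $j(f)(j[\nu_n]) = j(h)(Y')$. By \eqref{eq:dominate}, $j(h)(Y) \le j(h)(Y') \le \nu_{n+1} < \mu$.
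\end{proof}

Mahlo cardinals remain Mahlo in $\mathrm L$. Together with Corollary~\ref{cor:comp}, this gives:

\begin{cor}
If ZFC is consistent with an almost huge cardinal, then ZFC with a Mahlo cardinal neither proves nor refutes that, for every Mahlo $\kappa$ and every set $D$, the definable endofunctors on $\Fam(D)$ are closed under composition.
\end{cor}

\section{Composition in Type Theory}\label{sec:tt}

The codes of Section~\ref{sec:standard} were built using the axiom of choice and case distinctions on cofinalities. We now show that $\TT$ cannot build them, even for $D = \Set$. In this section we assume only what is needed for the standard model, namely a Mahlo cardinal $\kappa$ and an inaccessible $I$ above it.

\subsection{Two Codes}

Working in $\TT$, define the telescopes over a family $Z = (U,T)$ in $\Fam(\Set)$ by
\[
\Tel_0(A) = 1, \qquad
\Tel_{n+1}(A) = \Sigma g : A \to U.\ \Tel_n(\Sigma a : A.\ T(ga)),
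\]
and let $HZ = \Pi n : \N.\ \Tel_n(1)$. Now define codes in $\DS(\Set,\Set)$ by
\[
\begin{array}{lcl}
\mathit{tel}\ 0\ A\ e &=& \iota\,e,\\
\mathit{tel}\ (n+1)\ A\ e &=& \delta\,A\,(\lambda B.\ \mathit{tel}\ n\ (\Sigma a : A.\,Ba)\ e),\\[2pt]
c_1 &=& \sigma\,\N\,(\lambda n.\ \mathit{tel}\ n\ 1\ (\Fin\,n)),\\
c_2 &=& \delta\,\N\,\bigl(\lambda t.\ \sigma\,(\Pi n : \N.\ \neg\neg(t\,n \cong \Fin\,n))\,(\lambda x.\ \iota\,1)\bigr),
\end{array}
\]
where $\Fin\,n$ is the type with $n$ elements. The elements of $\sem{c_1}Z$ are the telescopes, with those of length $m$ labelled by $\Fin\,m$. The type $\neg\neg(\Fin\,m \cong \Fin\,n)$ has at most one element, and it is inhabited exactly when $m = n$. So $\TT$ proves
\begin{equation}\label{eq:H}
\sem{c_2}_0(\sem{c_1}Z) \cong HZ .
\end{equation}

\subsection{The Families Model}

A \emph{refinement} of a set $A$ is a function $A\bu : A \to V_I$. In the \emph{families model}, a closed type is a type $A$ of the standard model together with a refinement $A\bu$. A closed term is an element $a \in A$ together with some $a\bu \in A\bu(a)$, which we call a refinement of $a$. In a context $(\Gamma,\Gamma\bu)$, first components depend on $\gamma \in \Gamma$, and second components depend on both $\gamma$ and $\gamma\bu \in \Gamma\bu(\gamma)$. First components are always interpreted as in the standard model.

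The basic type formers have their usual unary parametric interpretation~\cite{bjp12,khs19}. In particular, $\N$ and the finite types are refined by singletons, and
\[
\begin{array}{rclrcl}
\Set\bu(A) &=& A \to V_\kappa, &\quad
(\Pi a : A.\,B)\bu(f) &=& \prod_{a}\prod_{a\bu \in A\bu(a)} B\bu_{a,a\bu}(fa),\\[3pt]
(a = b)\bu(*) &=& \{ * \mid a\bu = b\bu \}, &
(\Sigma a : A.\,B)\bu(a,b) &=& \sum_{a\bu \in A\bu(a)} B\bu_{a,a\bu}(b).
\end{array}
\]
Sums are refined componentwise and W-types by recursion on trees. These clauses validate equality reflection, and they take small refinements to small refinements.

\begin{lem}\label{lem:model}
The families model is a model of $\TT$.
\end{lem}

\begin{proof}
It remains to interpret codes and their initial algebras. We define $\DS\bu(c)$ by recursion on $c$:
\[
\begin{array}{lcl}
\DS\bu(\iota\,e) &=& E\bu(e),\\[2pt]
\DS\bu(\sigma\,A\,f) &=& \sum_{A\bu : A \to V_\kappa} \prod_{a \in A} \prod_{a\bu \in A\bu(a)} \DS\bu(fa),\\[3pt]
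\DS\bu(\delta\,A\,f) &=& \sum_{A\bu : A \to V_\kappa} \prod_{t : A \to D} \prod_{t\bu \in (A \to D)\bu(t)} \DS\bu(ft).
\end{array}
\]
A refinement of a code is thus exactly a tuple of refinements of the arguments of its head constructor. So the constructors are refined by tupling. The eliminator is refined by recursion on $c$, using its computation rules as the defining equations.

Let $(U\bu,T\bu)$ refine a family $(U,T)$, so that $T\bu(u,u\bu) \in D\bu(Tu)$, and let $c\bu$ refine $c$. The induced refinement of $\sem{c}_0(U,T)$ is
\begin{equation}\label{eq:refined}
\begin{array}{lcl}
\sem{\iota\,e}\bu(*) &=& 1,\\[2pt]
\sem{\sigma\,A\,f}\bu(a,y) &=& \sum_{a\bu \in A\bu(a)} \sem{fa}\bu(y),\\[3pt]
\sem{\delta\,A\,f}\bu(g,y) &=& \sum_{g\bu \in \prod_{a \in A}(A\bu(a) \to U\bu(ga))} \sem{f(T \circ g)}\bu(y).
\end{array}
\end{equation}
In the second line, $fa$ is refined by $f\bu\,a\,a\bu$. In the third, $f(T \circ g)$ is refined by $f\bu\,(T \circ g)\,t\bu$, where the \emph{refined answer} is $t\bu\,a\,a\bu = T\bu(ga,\ g\bu a\,a\bu)$. The refined label of an element is the refinement $e\bu$ reached at the end of its run.

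The set $\sem{c}\bu(x)$ is small. It and its refined labels depend on $U\bu$ and $T\bu$ only at those elements of $U$ that occur in $x$. So, if $(U,T) = \mu c$ in the standard model, we can define $U\bu$ and $T\bu$ by well-founded recursion on trees: we put $U\bu(\inn\,x) = \sem{c}\bu(x)$, and let $T\bu(\inn\,x,-)$ be the refined label map. The constructor is refined by the identity. The computation rule for induction determines the refined eliminator at $\inn\,x$ from its values at the immediate subtrees, so it too is defined by well-founded recursion. All these definitions are pointwise in the context, and hence are stable under substitution.
\end{proof}

\subsection{The Composite Has No Code}

In this model, a refinement cannot change the round in which an element is requested. But it can replace a single element, or a singleton label, by a set of any size. These two facts are incompatible with the existence of a code for $H$.

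\begin{thm}\label{thm:no}
Let $E$ be a closed type. The theory $\TT$ has no closed term of type
\[
\Sigma c : \DS(\Set,E).\ \Pi Z : \Fam(\Set).\ HZ \cong \sem{c}_0 Z .
\]
In particular, $\TT$ does not prove that $\sem{c_2} \circ \sem{c_1}$ is definable.
\end{thm}

\begin{proof}
The second claim follows from the first by \eqref{eq:H}. Suppose that there is such a term, and interpret it in the families model. We obtain a code $c$ with a refinement $c\bu$, and bijections $\theta_Z : HZ \to \sem{c}_0 Z$. For every refinement of $Z$ and every $x \in HZ$, we also obtain a bijection
\begin{equation}\label{eq:fibre}
H\bu(x) \cong \sem{c}\bu(\theta_Z\,x).
\end{equation}

\emph{Choosing an element.} The set $H(1,\lambda u.\,1)$ is nonempty, so $c$ has a run all of whose answers are constantly $1$. Let $B_1,\ldots,B_k$ be the arities of its queries. Let $Z = (U,T)$ be its family of positions, so that $U = B_1 + \cdots + B_k$ and $T$ is constantly $1$. For $w \in U$, let $r(w)$ be the index with $w \in B_{r(w)}$. Let $y \in \sem{c}_0 Z$ be the element that follows this run and answers the queries by the injections $B_j \to U$. Put $x = \theta_Z^{-1}y$.

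All labels are singletons, so the $n$th telescope of $x$ is just a list $u_{n,0},\ldots,u_{n,n-1}$ of elements of $U$. The $k+1$ numbers $r(u_{k+1,i})$ lie in $\{1,\ldots,k\}$, and so cannot be strictly increasing. Hence there are consecutive entries $u = u_{k+1,i}$ and $v = u_{k+1,i+1}$, possibly equal, with
\[
r(v) \le r(u).
\]

\emph{Choosing a refinement.} A refinement of the label $1$ is just a small set. For infinite cardinals $\Lambda, K < \kappa$, refine $Z$ by
\[
U\bu(w) = \begin{cases} K & \text{if } w = v,\\ 1 & \text{otherwise,}\end{cases}
\qquad
T\bu(w,w\bu) = \ell_w = \begin{cases} \Lambda & \text{if } w = u,\\ 1 & \text{otherwise.}\end{cases}
\]
Unfolding the definition of telescopes gives
\[
H\bu(x) \cong \prod_{n}\ \prod_{i < n} \bigl( \ell_{u_{n,0}} \times \cdots \times \ell_{u_{n,i-1}} \to U\bu(u_{n,i}) \bigr).
\]
All factors are nonempty, and the one for the chosen entry $v$ has $\ell_u$ among the factors of its domain. Therefore
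\begin{equation}\label{eq:lower}
|H\bu(x)| \ge K^\Lambda .
\end{equation}

\emph{Counting refinements of $y$.} By \eqref{eq:refined}, an element of $\sem{c}\bu(y)$ consists of a refinement of each guess in the run of $y$ and, for each query $j$, an element $g_j\bu$ of $\prod_{w \in B_j}(B_j\bu(w) \to U\bu(w))$. The refined answer to query $j$ is $\lambda w\,w'.\ \ell_w$, which depends on neither $g_j\bu$ nor $K$. So the possible sequences of refined guesses form a small set $R_\Lambda$ that does not depend on $K$, and each $\xi \in R_\Lambda$ determines all the $B_j\bu$. Write $B_\xi$ for the resulting set $B\bu_{r(v)}(v)$. Since $U\bu(w) = 1$ for $w \ne v$,
\[
\sem{c}\bu(y) \cong \sum_{\xi \in R_\Lambda} K^{B_\xi}.
\]
The set $B_\xi$ is determined by the refined guesses and answers that precede query $r(v)$. As $r(u) \ge r(v)$, none of the preceding queries contains $u$, and so their refined answers are constantly $1$. The possible sequences of refined guesses before query $r(v)$ therefore form a small set that depends on neither $\Lambda$ nor $K$. Hence there is an infinite cardinal $\tau < \kappa$, independent of $\Lambda$ and $K$, with $|B_\xi| \le \tau$ for all $\xi$. This gives
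\begin{equation}\label{eq:upper}
|\sem{c}\bu(y)| \le |R_\Lambda| \cdot K^\tau .
\end{equation}

Now take $\Lambda = \tau^+$, and let $K < \kappa$ be a strong limit cardinal of cofinality $\tau^+$ with $K > |R_\Lambda|$. Then $K^\tau = K$, whereas $K^\Lambda > K$ by K\"onig's theorem. So \eqref{eq:lower} and \eqref{eq:upper} contradict \eqref{eq:fibre}.
\end{proof}

The standard model validates closure under composition by Corollary~\ref{cor:comp}. We can therefore answer the question of~\cite{gmns17}.

\begin{cor}
Closure of $\DS(\Set,\Set)$ under composition is neither provable nor refutable in $\TT$. It is consistent with $\TT$ that Dybjer--Setzer codes compose at all types.
\end{cor}

The proof of Theorem~\ref{thm:no} uses only that some telescope is longer than the chosen run. So it also shows that any code that provably defines the telescopes of length $n$ has a run with at least $n$ queries. The hierarchy given by the number of queries is thus strict in type theory, although in the standard model it collapses at three for $D = \Set$.

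\section{Conclusions, Applications, Related and Future Work}\label{sec:discussion}

We have characterised the functors denoted by large inductive-recursive codes, and have determined the status of their composition both in type theory and in its set-theoretic semantics. These results have consequences in the following areas.

\medskip
\noindent\emph{Generic Programming:} No program of $\TT$ composes Dybjer--Setzer codes. A library that needs composition must therefore use a different system of codes, such as one of those in~\cite{gmns17}. This obstruction concerns functors rather than the existence of types: the initial algebra of $G \circ F$ can still be obtained as one sort of a mutual definition, with an auxiliary sort for $F$.

\smallskip
\noindent\emph{Semantics:} To show that a construction on functors stays within induction-recursion in the standard model, it is enough to check that it preserves wide pullbacks and regular boundedness. No code has to be exhibited.

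\medskip
Two questions remain. The first is to find the exact consistency strength of the failure of composition for some set $D$. Our results place it between $0^\sharp$ and an almost huge cardinal. The second is to find a characterisation of the definable functors that is valid constructively. By Theorem~\ref{thm:no}, regular boundedness cannot play this role.

\subsection{Related Work}

The closest work is that of Ghani, McBride, Nordvall Forsberg and Spahn~\cite{gmns17}. They posed the composition problem, showed it equivalent to the definability of powers, and proved that $\UF$ and $\PN$ are closed under composition. They describe the class of $\PN$-functors as potentially larger than that of $\DS$-functors. Corollary~\ref{cor:comp} shows that the classes coincide in the standard model. On the other hand, $H$ is a product of telescopes and so has a polynomial code, and Theorem~\ref{thm:no} shows that $\TT$ can give it no Dybjer--Setzer code.

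The codes, their set-theoretic model, and the Mahlo argument of Lemma~\ref{lem:initial} are due to Dybjer and Setzer~\cite{ds99,ds03}. Hancock et al.~\cite{small13} proved constructively that small induction-recursion is equivalent to indexed containers~\cite{indexed15}. Containers have also been used to study large codes, by Ghani and Hancock~\cite{gh16}; see also Malatesta's thesis~\cite{malatesta15}. We make no claim of novelty for the passage from codes to containers in Lemma~\ref{lem:runs}. Our contribution is to identify the containers for which this passage can be reversed.

The families model lives in the total category of the families fibration, which is the setting used for refinement by Atkey, Johann and Ghani~\cite{ajg12}. As a model of type theory it is an instance of parametricity~\cite{bjp12} and of gluing~\cite{khs19}. Kov\'acs~\cite{kovacs26} has extended gluing to inductive-recursive types in order to prove canonicity, and Lemma~\ref{lem:model} is a simple set-theoretic relative of his construction.

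Finally, our set-theoretic tools are standard. Tameness is the failure of a transfer property in the style of Chang's conjecture, and the argument by Skolem hulls and condensation in Lemma~\ref{lem:tame} is a familiar way to derive $0^\sharp$ from such properties~\cite{kanamori}. Ordinals of the form $j(f)(j[\nu])$, which drive Theorem~\ref{thm:huge}, come from the study of supercompact and almost huge embeddings~\cite{srk78}. To our knowledge, these tools have not previously been applied to the expressive power of codes for data types.

\end{document}
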